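# An Adaptive Quantum Approximate Optimization Algorithm with an Optimal Worst-Case Guarantee for Max-Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** ADAPT-QAOA selects its mixers by a gradient rule and, in simulations on small graphs, converges faster than the standard QAOA. We prove that its worst-case approximation ratio for Max-Cut is nevertheless 1/2, even with exact parameter minimization. We then repair it by ramping the objective along an adiabatic path and adding a curvature test. On every weighted graph, the resulting algorithm attains the ratio $2/3-O(\epsilon)$ with one qubit per vertex. With a constant number of qubits per vertex it attains the Goemans–Williamson ratio up to $O(\epsilon)$, which is optimal under standard complexity assumptions. The number of added layers is independent of the graph size, and the guarantees survive any additional layers or reoptimization that do not raise the energy. With one resettable ancilla, polynomial-depth circuits attain the same ratios with no training and no classical optimization.

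## I. Introduction

Max-Cut asks for the ground state of an antiferromagnetic Ising model, and it is the usual benchmark for quantum optimization. The quantum approximate optimization algorithm (QAOA) [1] approaches it by alternating evolution under the Ising Hamiltonian with evolution under a fixed mixer.

Zhu *et al.* [2] introduced ADAPT-QAOA, which draws each new mixer from a pool according to its energy gradient. On graphs with up to ten vertices they observed much faster convergence than with the standard ansatz. Later work removed unnecessary cost layers [3], added a classical warm start [4], and extracted a Clifford heuristic from the optimized circuits [5]. The advantages reported for these methods rest on numerical evidence.

Worst-case guarantees are scarce for this whole family of algorithms. At depth $o(\log n)$, the standard QAOA cannot exceed the ratio 1/2 by a constant on all graphs [6]. Better ratios are known for restricted classes, such as 0.7926 for a light-cone ansatz on large 3-regular graphs [7]. Ref. [8] bounds the ratio of a feedback algorithm by quantities measured during the run, and lists general graphs as an open problem. Warm-started QAOA [9,10] can attain the Goemans–Williamson ratio $\alpha_{\rm GW}\approx0.878$ [11], but inherits it from a classically solved semidefinite program (SDP).

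In this work, we determine the worst-case ratio of ADAPT-QAOA and give a modification, *ramped ADAPT-QAOA*, that raises it from 1/2 to $\alpha_{\rm GW}-O(\epsilon)$. To our knowledge, this is the first QAOA-type algorithm proved to exceed 1/2 by a constant on all graphs without a classical starting solution. Exceeding $\alpha_{\rm GW}$ by a constant is NP-hard under the Unique Games Conjecture [12], and a recent preprint removes that assumption [13].

Several ingredients have precedents. Variational tracking of an adiabatic path appears in Refs. [14,15], the latter using the Hessian. Local optimality is known to imply approximation guarantees for classical low-rank relaxations [16] and for Markov chains [17]. Our encoding resembles nested quantum annealing correction [18]. Our cooling pulses follow the filtered jump operators of Refs. [19,20], and Ref. [21] proves ratios for dissipation on random Hamiltonians. What we add is a worst-case analysis valid for arbitrary entangled or mixed states, and a sum rule that turns single-qubit cooling into collective stability.

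Section II presents the algorithm and its performance. Section III explains the mechanism and removes the need for training. Section IV concludes.

## II. Ramped ADAPT-QAOA

### A. Framework

Consider a graph on $n$ vertices with edge weights $w_{ij}\ge0$ of total $W>0$. Sums over $ij$ run over edges. Define
$$p_{ij}=w_{ij}/W,\qquad \pi_i=\tfrac12\sum_{j}p_{ij},$$
so that both $p$ and $\pi$ sum to one. Fix a maximum cut $s\in\{\pm1\}^n$ and write $\sum_{ij}p_{ij}s_is_j=-c$. Then $0\le c\le1$, and the maximum cut has weight $W(1+c)/2$. The *ratio* of an algorithm is its expected cut weight divided by this number. The cost Hamiltonian is
$$H_C=-\frac12\sum_{ij}w_{ij}(I-Z_iZ_j).$$

ADAPT-QAOA [2] prepares states of the form
$$|\psi_p\rangle=\prod_{k=1}^p e^{-i\beta_kA_k}e^{-i\gamma_kH_C}|+\rangle^{\otimes n}.\tag{1}$$
Its largest pool consists of $\sum_iX_i$, $\sum_iY_i$, the operators $X_i$ and $Y_i$, and all two-qubit Pauli strings. In each round it evaluates $|\langle[H_C,A]\rangle|$ for every pool element $A$ in the state $e^{-i\gamma_0H_C}|\psi_p\rangle$, where $\gamma_0$ is a small offset. It stops if the gradient norm is below a threshold. Otherwise it appends the operator with the largest gradient and minimizes the energy over all parameters.

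**Theorem 1.** *Attach two leaves to every vertex of the complete bipartite graph $K_{\ell,\ell}$, so that $n=6\ell$. Give all edges a weight $w$ with $0<\gamma_0w\le n^{-3}$. For every positive threshold, and however ties are broken, ADAPT-QAOA with exact minimization stops at ratio at most*
$$\frac12+\frac2{\ell+4}.$$

The proof is in Appendix A. The algorithm commits to many small clusters, and no pool operator can then flip a whole cluster. Since the initial state already has ratio at least 1/2, the worst-case ratio is exactly 1/2.

We avoid premature commitment by changing the objective gradually. We use $N$-qubit Hamiltonians
$$H=\text{const}+\sum_a h_aP_a,\qquad P_a\in\{X_q,\ X_qX_{q'},\ Z_qZ_{q'}\},\tag{2}$$
and let $\Omega=\max(1,\sum_a|h_a|)$. For a state $\rho$ and $v\in[-1,1]^N$, define the curvature
$$K_\rho(v)=\frac{d^2}{d\theta^2}{\rm Tr}\big(HU_\theta\rho U_\theta^\dagger\big)\Big|_{\theta=0},\qquad U_\theta=e^{-i\theta\sum_qv_qY_q/2}.\tag{3}$$
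It is quadratic in $v$ and linear in $\rho$. Call $\rho$ *stable* for $H$ if $K_\rho(v)\ge-\epsilon$ for all $v\in[-1,1]^N$. Throughout, $1/\epsilon$ is an integer of size at least 4, and constants in $O(\cdot)$ are absolute.

**Lemma 1 (curvature step).** *There is a procedure that, with high probability, either certifies that $\rho$ is stable or returns a rotation $U_\theta$ lowering the energy by at least a constant times $\epsilon^4/\Omega^3$. It uses ${\rm poly}(\Omega/\epsilon)\log N$ shots in two measurement bases and at most $N+1$ eigenvector computations.*

The proof is in Appendix B. The rotation is a layer of Eq. (1) with $\gamma_k=0$ and a mixer in the span of the single-qubit pool.

Given a path $H_0,\dots,H_L$, ramped ADAPT-QAOA starts from $|+\rangle^{\otimes N}$ and performs the following for each $j$ in turn.

1. Optionally, modify the circuit in any way that does not raise $\langle H_j\rangle$. This includes gradient-selected layers and full reoptimization, as in Ref. [2].
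2. Run the curvature step for $H_j$. If it returns a rotation, append it and return to step 1. Otherwise move to the next $j$.

### B. Paths

*Path A* uses one qubit per vertex and the usual transverse field, weighted by degree:
$$H(\Gamma)=\sum_{ij}p_{ij}Z_iZ_j-\Gamma\sum_i\pi_iX_i,\qquad \Gamma_j=2-j\epsilon,\quad L=2/\epsilon.\tag{4}$$
The endpoint is $H_C$ up to a shift and a scale. The output cut is the result of measuring in the $Z$ basis.

*Path B* gives each vertex $k$ groups of $k$ qubits, where $k=\epsilon^{-2}$. Let $x_{i\alpha},y_{i\alpha},z_{i\alpha}$ be the averages of $X,Y,Z$ over group $\alpha$ of vertex $i$. Define
$$u_i=\frac{(z_{i1},\dots,z_{ik})}{\sqrt k},\qquad \nu_i=\frac1{2k}\sum_\alpha(1-x_{i\alpha}).$$
Thus $\nu_i$ is the fraction of the vertex's qubits in the state $|-\rangle$. The path is
$$H(t)=\sum_{ij}p_{ij}\,u_i\cdot u_j+\frac k2\sum_i\pi_i(\nu_i-t)^2,\qquad t_j=j\epsilon^3,\quad L=k.\tag{5}$$
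The first term, denoted $H_P$, is the Ising cost of an enlarged graph. The second is a driver made of $X$ and $XX$ terms, and $\Omega\le1+k/2$.

At the end, one $Z$-basis shot gives values for all $u_i$. With $R^2=4\epsilon+2/k$, vertex $i$ is assigned the side
$${\rm sign}\Big(g\cdot u_i+g'_i\sqrt{(R^2-|u_i|^2)_+}\Big).\tag{6}$$
Here $g\in\mathbb R^k$ and the $g_i'$ are independent standard Gaussians, and $a_+=\max(a,0)$. This is a randomly weighted majority vote among the qubits of the vertex.

### C. Performance and resource comparison

Let $\rho_{-1}$ be the state $|+\rangle^{\otimes N}$. We say that $\rho_0,\dots,\rho_L$ *track* a path if each $\rho_j$ is stable for $H_j$ and
$${\rm Tr}(H_j\rho_j)\le{\rm Tr}(H_j\rho_{j-1})+\epsilon^4.\tag{7}$$
Nothing else is assumed about these states.

**Theorem 2.** *On every weighted graph:*

*(a) any sequence tracking path A ends with ratio at least*
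$$\frac{c^2+c+2}{(c+1)(c+2)}-O(\epsilon)\ \ge\ \frac23-O(\epsilon);$$

*(b) any sequence tracking path B ends with ratio at least $\alpha_{\rm GW}-O(\epsilon)$.*

Part (a) is proved in Sec. III A and part (b) in Appendix C.

**Corollary.** *With high probability, ramped ADAPT-QAOA attains these ratios. It adds $O(\epsilon^{-4})$ curvature layers on path A and ${\rm poly}(1/\epsilon)$ on path B. These layers contain no CNOT gates, and selecting them takes ${\rm poly}(1/\epsilon)\log n$ shots in total.*

*Proof.* The algorithm tracks the path by construction. The total energy decrease available to it is at most $2\max_j\Omega(H_j)+\sum_j\|H_{j+1}-H_j\|$, up to the additive constants in Eq. (2). This is $O(1)$ on path A and ${\rm poly}(1/\epsilon)$ on path B. Dividing by the gain in Lemma 1 bounds the number of layers. A union bound covers all the measurements. ∎

For fixed $\epsilon$, the comparison on general graphs is as follows.

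| Algorithm | Worst-case ratio | Requirement |
|---|---|---|
| Standard QAOA [6] | 1/2 | depth $o(\log n)$ |
| ADAPT-QAOA (Theorem 1) | 1/2 | any depth, exact minimization |
| Warm-started QAOA [9,10] | $\alpha_{\rm GW}$ | classical SDP solution |
| Ramped, path A | $2/3-O(\epsilon)$ | $n$ qubits, $O(1)$ added layers |
| Ramped, path B | $\alpha_{\rm GW}-O(\epsilon)$ | $O(n)$ qubits, $O(1)$ added layers |

If step 1 is always skipped, the states are product states and the algorithm is classically simulable. Theorem 2 shows that arbitrary entangling layers can be added without losing the guarantee.

## III. Stability in place of adiabaticity

Ref. [2] attributes the behavior of ADAPT-QAOA to shortcuts to adiabaticity, which keep the system in its instantaneous ground state. Theorem 2 needs much less. A state that remains nearly polarized along $X$ for too long becomes unstable against rotation toward a good cut. Stable states must therefore have lost some of that polarization, and this loss lowers the final energy.

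### A. Progress along the transverse-field path

For a stable state of $H(\Gamma)$, write
$$e=-\sum_{ij}p_{ij}\langle Z_iZ_j\rangle,\qquad m=\sum_i\pi_i\langle X_i\rangle,\qquad F=\langle H(\Gamma)\rangle=-e-\Gamma m.$$
Conjugation by $U_\theta$ acts as
$$Z_q\mapsto Z_q\cos\theta v_q-X_q\sin\theta v_q,\qquad X_q\mapsto X_q\cos\theta v_q+Z_q\sin\theta v_q.\tag{8}$$
Taking $v=s$ gives
$$K(s)=2e+\Gamma m+2\sum_{ij}p_{ij}s_is_j\langle X_iX_j\rangle.$$
For commuting operators $a,b$ with spectra in $[-1,1]$, and either sign $\sigma$,
$$\sigma ab\le\sigma+(1-a)+(1-b).\tag{9}$$
For $\sigma=1$ this is immediate, and for $\sigma=-1$ it says $(1-a)(1-b)\ge0$. Stability now implies
$$-\epsilon\le2e+\Gamma m-2c+4(1-m).$$
Eliminating $e$, we obtain
$$m\le\frac{2G}{4+\Gamma},\qquad G=2-c+\frac\epsilon2-F.\tag{10}$$

Attach the index $j$ to quantities evaluated in $\rho_j$, and put $a_j=6-j\epsilon$. Equation (7) gives $F_{j+1}\le F_j+\epsilon m_j+\epsilon^4$. We use this in two ways. Since $m_j\le1$ and $F_0\le-2+\epsilon^4$,
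$$G_j\ge2-c+\Gamma_j-O(\epsilon).$$
By Eq. (10), we also have
$$G_{j+1}\ge G_j\Big(1-\frac{2\epsilon}{a_j}\Big)-\epsilon^4=G_j\frac{a_{j+2}}{a_j}-\epsilon^4.$$

Choose $J$ with $|\Gamma_J-2c|\le\epsilon$. This choice enters only the analysis. The product of the factors from $J$ onward telescopes:
$$G_L\ge G_J\frac{a_La_{L+1}}{a_Ja_{J+1}}-O(\epsilon)\ge\frac{16(2+c)}{(4+2c)^2}-O(\epsilon)=\frac4{2+c}-O(\epsilon).$$
At the endpoint $F_L=-e_L$, so $e_L\ge c^2/(2+c)-O(\epsilon)$. The ratio is $(1+e_L)/(1+c)$, which gives the first bound in Theorem 2(a). The second follows from
$$3(c^2+c+2)-2(c+1)(c+2)=(1-c)(2-c)\ge0.\qquad∎$$

### B. A gradient rule that enforces stability

The curvature step finds collective directions on a classical computer. The cost layers can do this work instead, provided one ancilla can be reset.

Fix a Hamiltonian (2), drop its constant, and let $V=e^{-i\Delta H}$. For an operator $O$, define
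$$O_j=V^{-j}OV^j,\qquad \hat O(\phi)=\sum_{j=1}^Tf_je^{-ij\phi}O_j,\qquad f_j=\sqrt{\tfrac2{T+1}}\sin\tfrac{\pi j}{T+1}.$$
The *cooling pulse* $(q,\phi)$ prepares the ancilla in $|0\rangle$, applies
$$\prod_{j=1}^Te^{-i\eta M_j/2}\prod_{j=T}^1e^{-i\eta M_j/2},\qquad M_j=f_j(Y_q)_j\otimes(X\cos j\phi-Y\sin j\phi),\tag{11}$$
and resets the ancilla. This circuit alternates $V^{\pm1}$ with two-qubit rotations on qubit $q$ and the ancilla. Each $V^{\pm1}$ is compiled into cost and driver layers by a product formula.

Appendix D shows that, for $\eta\sqrt T\le1$, a pulse changes the energy by
$$\eta^2g(q,\phi)+O(\Omega\eta^3T^{3/2}),\qquad g(q,\phi)={\rm Re}\,\big\langle\hat Y_q(\phi)^\dagger[H,\hat Y_q(\phi)]\big\rangle.\tag{12}$$
Thus $g$ plays the role of the pool gradient. The next lemma shows that these gradients detect every collective instability.

**Lemma 2 (sum rule).** *Let $\bar g$ be the mean of $g(q,\phi)$ in the state $\rho$, over uniform $q$ and uniform $\phi\in[-\pi,0]$. Put*
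$$\bar\rho=\sum_jf_j^2V^j\rho V^{-j},\qquad \kappa=\frac{\pi}{T\Delta}+2\Delta\Omega^2.$$
*Then, for every $v\in[-1,1]^N$,*
$$\bar g\le\frac{4K_{\bar\rho}(v)}{N^2}+4\kappa.\tag{13}$$

The state $\bar\rho$ has the same energy as $\rho$ and is prepared by applying a random power of $V$. Suppose that $\kappa\le\epsilon/(2N^2)$ and that no gradient is below $-\epsilon/N^2$. Then Eq. (13) shows that $\bar\rho$ is stable. Because the lemma bounds the *mean* gradient, the pulses can even be chosen at random.

**Theorem 3.** *Both ratios of Theorem 2 are attained, in expectation, by random circuits of ${\rm poly}(n,1/\epsilon)$ cost layers, driver layers and two-qubit rotations, using one resettable ancilla. The graph enters only through the normalized cost layers and the degrees $\pi_i$. No parameter is trained and no intermediate measurement result is used.*

Lemma 2 and Theorem 3 are proved in Appendix D. Neither assumes a spectral gap or a mixing time.

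## IV. Conclusion

The gradient rule of ADAPT-QAOA can stop at a ratio arbitrarily close to that of a random cut. A ramp and a stability condition raise the guarantee to $2/3$ on the original register, and to $\alpha_{\rm GW}$ with constant overhead, each up to $O(\epsilon)$. Stability can be enforced either by a size-independent number of adaptive layers or by untrained cooling.

We do not claim a speedup over classical algorithms. The overhead of $\epsilon^{-4}$ qubits per vertex on path B is large, as is the polynomial in Theorem 3, and we have not simulated either construction. It remains open whether $2/3$ is tight for path A, and whether a training-free guarantee is possible without resets or fresh ancillas.

## Appendix A: Proof of Theorem 1

Call the vertices of $K_{\ell,\ell}$ *hubs*, and let $\zeta=\gamma_0w$. We prove the following by induction. After each round, some leaves have been *attached*, and the state is a $Z$ string applied to the uniform superposition of all $z\in\{\pm1\}^n$ in which every attached leaf is opposite to its hub. Global phases are ignored.

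A *cluster* is a hub together with its attached leaves, or a single unattached leaf. A vertex is *free* if it forms a cluster alone. In this state, the signs of different clusters are independent and uniform.

**Gradients.** Let $A$ be a Pauli string of weight at most two. Let $S$ be the set of qubits that it flips, and let $\chi(z)$ be the product of the spins on which it acts as $Y$ or $Z$. Its gradient vanishes unless $S$ is a nonempty union of clusters. In that case it has magnitude
$$\big|\mathbb E[\chi\,d\,e^{i\gamma_0d}]\big|,\qquad d(z)=-w\sum_{a\in S,\ b\notin S,\ a\sim b}z_az_b,\tag{A1}$$
where $d$ is the energy change under the flip.

The mean $\mathbb E[\chi z_az_b]$ vanishes unless $\chi$ contains one spin from the cluster of $a$ and one from the cluster of $b$. Hence $\mathbb E[\chi d]=0$ except when $A=Y_aZ_r$, with $a$ free and $r$ in the cluster of a neighbor of $a$.

For every other string, Eq. (A1) is at most $\gamma_0\max d^2$. All degrees are at most $n/2$, so this is at most $n^2w\zeta$. The two global mixers have gradients at most $n(n/2)^2w\zeta$. All these quantities are at most $w/4$.

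Now let $A=Y_aZ_r$ as above, and let $a$ have degree $D$. Its neighbors lie in distinct clusters. Put $h=w\sum_{b\sim a}z_b$. Averaging over $z_a$ reduces Eq. (A1) to
$$\big|\mathbb E[z_rh\cos\gamma_0h]\big|=w\cos^D\!\zeta\,\big[1-(D-1)\tan^2\zeta\big].$$
This equals $w\cos\zeta>w/4$ for a leaf and is strictly smaller for a hub. As long as a free leaf remains, the selected mixer is therefore $Y_aZ_r$, where $a$ is a free leaf and $r$ is its hub or its attached sibling.

**Minimization.** Suppose that the mixers so far target the distinct leaves $a_1,\dots,a_p$. The $Z$ operators of all other qubits commute with the circuit, so their outcomes remain uniform. Every edge not containing some $a_j$ is thus cut with probability 1/2, for all parameter values. The minimum energy is attained exactly when every $a_j$ is opposite to its hub with certainty. This is achievable with all $\gamma_j=0$ and $\beta_j=\pm\pi/4$.

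Consider any minimizer. Later gates do not flip $a_j$ or its hub, so the two must be opposite immediately after mixer $j$. Before that mixer, only cost layers have acted on $a_j$. Conditioned on the other spins, it has
$$\langle Y\rangle=\pm\sin\big[w(\gamma_1+\dots+\gamma_j)\big].$$
The mixer preserves this conditional value, which is zero in a $Z$ eigenstate. Hence $w\gamma_j\in\pi\mathbb Z$ for all $j$, and every cost layer is a $Z$ string.

Move these strings to the end of the circuit, which only changes signs of the $\beta_j$. Each remaining rotation sends $|+\rangle$ to the required basis state, with a sign depending at most on its control spin. Such signs form another $Z$ string. This completes the induction.

**Termination.** Once all leaves are attached, every cluster has three vertices. All gradients then vanish and the algorithm stops. The expected cut weight is $w(4\ell+\ell^2/2)$, and it is smaller if the algorithm stops earlier. The graph is bipartite, so its maximum cut has weight $w(4\ell+\ell^2)$. The quotient is $1/2+2/(\ell+4)$. ∎

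## Appendix B: Proof of Lemma 1

Let $\omega_q$ be the sum of $|h_a|$ over the terms acting on qubit $q$, so that $\sum_q\omega_q\le2\Omega$. By Eq. (8), a one-qubit term contributes $-h_av_q^2\langle X_q\rangle$ to $K(v)$. A two-qubit term contributes
$$h_a\big[-(v_q^2+v_{q'}^2)\langle P_a\rangle+2v_qv_{q'}\langle\tilde P_a\rangle\big],$$
where $\tilde P_a$ exchanges $X$ and $Z$.

Estimate these expectation values to accuracy $\epsilon^2/(512\Omega^2)$ by measuring all qubits in the $X$ basis or all in the $Z$ basis. We obtain a symmetric matrix $\hat K$ whose $q$th absolute row sum is at most $2\omega_q$, and which satisfies
$$|v^T\hat Kv-K(v)|\le b:=\frac{\epsilon^2}{128\Omega}\qquad\text{for all }v\in[-1,1]^N.$$

We next use a walk of the kind found in discrepancy rounding [22] and Hessian descent [23]. Put $M=\hat K+\mu\,{\rm diag}(\omega)$ with $\mu=\epsilon/(8\Omega)$. Start at $v=0$, and call a coordinate *frozen* once it reaches $\pm1$.

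While the restriction of $M$ to the unfrozen coordinates has a negative eigenvalue, move along a corresponding eigenvector until another coordinate freezes. Choose the direction in which the linear term of $v^TMv$ is nonpositive. Then $v^TMv$ never increases, and there are at most $N$ moves.

Let $\omega_*$ be the total weight of the frozen coordinates at the end. There are two cases.

*Case $\omega_*\le\epsilon/8$.* Take any $v'$ in the cube. Setting its frozen coordinates to zero changes $v'^T\hat Kv'$ by at most $4\omega_*$. On the remaining coordinates $M$ is positive semidefinite. Therefore
$$K(v')\ge-2\mu\Omega-4\omega_*-b\ge-\epsilon,$$
and the state is stable.

*Case $\omega_*>\epsilon/8$.* Since $v^TMv\le0$, we have $K(v)\le-\mu\omega_*+b\le-b$. Let $E(\theta)$ be the energy after the rotation $U_\theta$. Each term of $H$ acts on at most two qubits, so $|E''''|\le16\Omega$. Hence
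$$\frac{E(\theta)+E(-\theta)}2\le E(0)-\frac{b\theta^2}2+\frac{2\Omega\theta^4}3.$$
At $\theta^2=3b/(8\Omega)$, the right side equals $E(0)-3b^2/(32\Omega)$. Measure both energies to within a quarter of this gain, and keep the sign with the lower estimate. The energy decreases by at least $3b^2/(64\Omega)$.

Hoeffding's inequality and a union bound over $O(N^2)$ expectation values give the shot count. ∎

## Appendix C: Proof of Theorem 2(b)

The total spin of a group is at most $k/2$, so $x_{i\alpha}^2+y_{i\alpha}^2+z_{i\alpha}^2\le1+2/k$. Using $1-x^2\le2(1-x)$ and averaging over the groups gives the operator inequality
$$|u_i|^2\le4\nu_i+2/k.\tag{C1}$$

**Stability forces progress.** For a stable state of $H(t)$, define
$$\bar\nu=\sum_i\pi_i\langle\nu_i\rangle,\qquad \lambda=k(\bar\nu-t),\qquad Q=\sum_i\pi_i\langle|u_i|^2\rangle.$$
Then $-\langle H_P\rangle\le Q\le4\bar\nu+2/k$.

Let $\partial_\alpha$ denote the derivative under the rotation (8) with $v_q=s_i$ on group $\alpha$ of each vertex $i$, and $v_q=0$ elsewhere. Put $\mathcal D=\sum_\alpha\partial_\alpha^2$. The quantity $\langle\mathcal DH(t)\rangle$ is the average of $K(v)$ over the vectors $v_q=\sigma_\alpha s_i$, with independent uniform signs $\sigma_\alpha$. It is therefore at least $-\epsilon$.

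For the cost term, Eq. (9) gives
$$\langle\mathcal DH_P\rangle=-2\langle H_P\rangle+\frac2k\sum_{ij,\alpha}p_{ij}s_is_j\langle x_{i\alpha}x_{j\alpha}\rangle\le2Q-2c+8\bar\nu.$$
For the driver, $\partial_\alpha\nu_i=-s_iz_{i\alpha}/(2k)$ and $\mathcal D\nu_i=(1-2\nu_i)/2$. The latter commutes with $\nu_i$, so
$$\mathcal D\,\frac k2(\nu_i-t)^2=\frac k2(\nu_i-t)(1-2\nu_i)+\frac{|u_i|^2}4\le\frac k2(1-2t)(\nu_i-t)+\frac{|u_i|^2}4.$$
Adding these bounds and substituting $\bar\nu=t+\lambda/k$ yields
$$\Big(\frac12-t+\frac{17}k\Big)\lambda\ge2c-\epsilon-17t-\frac9{2k}.$$
Since $0\le t\le\epsilon$ and $k=\epsilon^{-2}$, we conclude that $\lambda\ge4c-O(\epsilon)$.

Let $F_j={\rm Tr}(H_j\rho_j)$. Equation (7) gives $F_0\le\epsilon^4$ and
$$F_{j+1}\le F_j-\epsilon^3\lambda_j+\tfrac12k\epsilon^6+\epsilon^4.$$
Summing over the $k$ steps, we find
$$F_L\le-4\epsilon c+O(\epsilon^2).\tag{C2}$$

**The driver controls the measured lengths.** Fix a vertex and suppress its index. Define
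$$b=(|u|^2-R^2)_+,\qquad B=4(\nu-\epsilon)=2-4\epsilon-\frac2{k^2}\sum_qX_q,$$
where $q$ runs over the $k^2$ qubits of that vertex. The operators $b$ and $B$ do not commute, so we compare them with a double-commutator identity. By Eq. (C1),
$$b^2=\sqrt b\,(|u|^2-R^2)\sqrt b\le\sqrt b\,B\sqrt b=\tfrac12(bB+Bb)-\tfrac12\big[\sqrt b,[\sqrt b,B]\big].$$
Flipping one qubit changes $b$ by at most $4/k^2$. Since $(\sqrt a-\sqrt{a'})^2\le|a-a'|$, each $[\sqrt b,[\sqrt b,X_q]]$ has norm at most $4/k^2$. The double commutator with $B$ therefore has norm at most $8/k^2$.

By Cauchy–Schwarz, $\langle b^2\rangle\le\sqrt{\langle b^2\rangle\langle B^2\rangle}+4/k^2$. It follows that
$$\langle b\rangle\le\sqrt{\langle b^2\rangle}\le4\sqrt{\langle(\nu-\epsilon)^2\rangle}+\frac2k\le\frac k2\langle(\nu-\epsilon)^2\rangle+\frac{10}k.\tag{C3}$$

**Rounding.** For a given shot, put $L_i=\max(R,|u_i|)$. Let $\mathbf e_1,\dots,\mathbf e_n$ be an orthonormal basis of $\mathbb R^n$. Equation (6) is random-hyperplane rounding of the unit vectors
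$$\tilde u_i=\frac1{L_i}\Big(u_i,\ \sqrt{(R^2-|u_i|^2)_+}\,\mathbf e_i\Big).$$
For $i\ne j$ we have $\tilde u_i\cdot\tilde u_j=u_i\cdot u_j/(L_iL_j)$, and so
$$\big|R^2\tilde u_i\cdot\tilde u_j-u_i\cdot u_j\big|\le L_iL_j-R^2\le\tfrac12(b_i+b_j).$$
Equations (C2) and (C3) now give
$$R^2\,\mathbb E\sum_{ij}p_{ij}\tilde u_i\cdot\tilde u_j\le\langle H_P\rangle+\sum_i\pi_i\langle b_i\rangle\le F_L+\frac{10}k\le-4\epsilon c+O(\epsilon^2).$$
Since $R^2=4\epsilon+2\epsilon^2$, the weighted mean inner product is at most $-c+O(\epsilon)$.

A random hyperplane separates unit vectors $\tilde u_i,\tilde u_j$ with probability at least $\alpha_{\rm GW}(1-\tilde u_i\cdot\tilde u_j)/2$ [11]. The expected cut weight is therefore at least $\alpha_{\rm GW}W(1+c-O(\epsilon))/2$. ∎

## Appendix D: Cooling pulses

**Energy change.** Write $A=\hat Y_q(\phi)$. The generators in Eq. (11) sum to
$$M=A\otimes|1\rangle\langle0|+A^\dagger\otimes|0\rangle\langle1|,$$
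and $\sum_j\|M_j\|\le\sqrt T$. The symmetric product agrees with $e^{-i\eta M}$ through second order, with remainder $O(\eta^3T^{3/2})$.

With the ancilla in $|0\rangle$, the first-order energy change vanishes. The second-order change is $\eta^2\langle A^\dagger HA-\tfrac12\{A^\dagger A,H\}\rangle=\eta^2g(q,\phi)$. This proves Eq. (12).

**Proof of Lemma 2.** All integrals below use the measure $d\phi/2\pi$, and run over $[-\pi,\pi]$ unless stated otherwise. For Hermitian $O$, define
$$S_O=\langle\hat O^\dagger\hat O\rangle,\qquad g_O={\rm Re}\langle\hat O^\dagger[H,\hat O]\rangle.$$
With $f_0=f_{T+1}=0$, the window satisfies $\sum_jf_j^2=1$ and $\sum_j(f_{j-1}-f_j)^2\le\pi^2/T^2$.

We compute $V^{-1}\hat OV$ in two ways. Shifting the summation index gives
$$V^{-1}\hat OV=e^{i\phi}(\hat O+C),\qquad C=\sum_{j=1}^{T+1}(f_{j-1}-f_j)e^{-ij\phi}O_j.$$
Taylor expansion gives
$$V^{-1}\hat OV=\hat O+i\Delta[H,\hat O]+\hat E,$$
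where $E=V^{-1}OV-O-i\Delta[H,O]$ has norm at most $2\Delta^2\Omega^2\|O\|$. Equate the two expressions, multiply by $\hat O^\dagger$, and take the imaginary part of the expectation:
$$\Delta\,g_O=S_O\sin\phi+{\rm Im}\big\langle\hat O^\dagger(e^{i\phi}C-\hat E)\big\rangle.$$
Parseval's identity gives $\int S_O\le\|O\|^2$, $\int\langle C^\dagger C\rangle\le\pi^2\|O\|^2/T^2$, and $\int\langle\hat E^\dagger\hat E\rangle\le\|E\|^2$. By Cauchy–Schwarz,
$$\int\Big|g_O-\frac{\sin\phi}\Delta S_O\Big|\le\kappa\|O\|^2.\tag{D1}$$

Now take $O=\sum_qv_qY_q$, so that $\|O\|\le N$. Another use of Parseval's identity gives
$$\int g_O={\rm Re}\,{\rm Tr}\big(\bar\rho\,O[H,O]\big)=\tfrac12{\rm Tr}\big(\bar\rho\,[O,[H,O]]\big)=2K_{\bar\rho}(v).$$
Define $J_O=\int_{-\pi}^0|\sin\phi|\,S_O/\Delta$. Because $S_O\ge0$, Eq. (D1) implies
$$J_O\ge-2K_{\bar\rho}(v)-N^2\kappa.$$
Cauchy–Schwarz gives $S_O\le N\sum_qS_{Y_q}$ at every $\phi$, and hence $J_O\le N\sum_qJ_{Y_q}$. Applying Eq. (D1) to each $Y_q$, we obtain
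$$\bar g=\frac2N\sum_q\int_{-\pi}^0g_{Y_q}\le-\frac2N\sum_qJ_{Y_q}+2\kappa\le\frac{4K_{\bar\rho}(v)}{N^2}+4\kappa.\qquad∎$$

**Proof of Theorem 3.** It suffices to construct one stage of a tracking sequence. Let $\xi$ be $4\kappa$ plus the remainder bound $O(\Omega\eta T^{3/2})$ obtained by dividing Eq. (12) by $\eta^2$. Choose first $\Delta$, then $T$, and then $\eta$ so that
$$\xi\le\frac{\epsilon^5}{4\Omega N^2}.$$
This is possible with $1/\Delta$, $T$ and $1/\eta$ polynomial in $N\Omega/\epsilon$.

Put $R_0=\lceil\Omega N^2/(\epsilon\eta^2)\rceil$ and draw $r$ uniformly from $\{0,\dots,R_0-1\}$. Apply $r$ independent pulses with uniform $q$ and uniform $\phi\in[-\pi,0]$. Then apply $V^j$ with probability $f_j^2$.

Let $\varrho_r$ be the averaged state after $r$ pulses, and let $E_r$ be its energy. The output state is $\varrho=R_0^{-1}\sum_r\bar\varrho_r$. Equations (12) and (13) give, for every $v$ in the cube,
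$$E_{r+1}-E_r\le\eta^2\Big(\frac{4K_{\bar\varrho_r}(v)}{N^2}+\xi\Big).$$
Taking $v=0$ shows that the output energy exceeds $E_0$ by at most $R_0\eta^2\xi\le\epsilon^4/2$. For general $v$, sum over $r$ and use $E_{R_0}-E_0\ge-2\Omega$. Since $K$ is linear in the state,
$$K_\varrho(v)\ge-\frac{N^2}4\Big(\frac{2\Omega}{R_0\eta^2}+\xi\Big)\ge-\frac{9\epsilon}{16}.$$

The stage uses $V^{\pm1}$ polynomially many times. The $ZZ$ terms of $H$ commute with each other, as do the $X$ and $XX$ terms. A product formula with $l$ pairs of cost and driver layers therefore approximates $V$ to error $O(\Delta^2\Omega^2/l)$.

A polynomial $l$ changes the output by at most $\epsilon^4/(16\Omega)$ in trace norm. This changes the energy by at most $\epsilon^4/16$ and each $K(v)$ by at most $\epsilon^4/4$. The compiled stage thus produces a stable state satisfying Eq. (7). Repeating it with fresh randomness for each $H_j$ tracks the path, and Theorem 2 applies. ∎
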